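\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[Nonlinear strict stability]{Nonlinear strict stability of special Lagrangian cones}
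\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Special Lagrangian cones of dimension $n\geq5$ are shown to be strictly stable whatever their singular set, with the optimal constant $(n-4)^2/4$. This is the infinitesimal form of an inequality for the area itself, which holds for Hamiltonian deformations and for bi-Lipschitz deformations fixing the vertex, with constants independent of the cone. For a class of homogeneous cones containing the Harvey--Lawson cones, the inequality extends to all competing currents. In general it does not: for each $n\geq5$ we find a special Lagrangian cone over an embedded torus which is not strictly minimizing.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an $n$-dimensional area-minimizing cone in Euclidean space, let $r$ be the distance to its vertex, and let $Q$ be its second variation of area. There are two classical ways of asking that $C$ minimize with room to spare. The cone is strictly stable if $Q(V)\geq d_0\int_C r^{-2}|V|^2$ for some $d_0>0$ and all compactly supported normal fields $V$ (\cite{CHS}). It is strictly minimizing if avoiding the ball of radius $\rho$ about the vertex costs a definite multiple of $\rho^n$ in area (\cite{HS}). For regular hypercones, Niu \cite{Ni} proved that the two conditions together are equivalent to a weighted quadratic lower bound on the area excess of every competitor. His work builds on that of De Philippis and Maggi \cite{DM} and relies on the Hardt--Simon foliation, which is not available in higher codimension.

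Dimler and Lee \cite{DL} proved that special Lagrangian cones with an isolated singularity are strictly stable if $n\geq5$, or if $n=4$ and the link is simply connected. Dimler \cite{D} has since characterized strict stability for regular cones in the five classical calibrated geometries. For regular special Lagrangian cones with $n\geq5$, he showed that one can take $d_0=(n-4)^2/4$, and that this is the best constant exactly when the link has positive first Betti number. He also showed that there is no uniform positive constant for $2\leq n\leq4$, and that complex, coassociative and Cayley cones can fail to be strictly stable. These results concern the second variation, and are obtained from the spectrum of a smooth link.

Here we remove the hypothesis on the singular set and pass from the second variation to the area itself. Let $C\subset\CC^n$, $n\geq5$, be a special Lagrangian cone with arbitrary singularities and multiplicities. We consider the inequality
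\begin{equation}\label{main}
\operatorname{Area}(T)-\operatorname{Area}(C)\geq c\int_T\frac{\dist(x,C)^2+|x^\perp|^2}{|x|^2}
\end{equation}
for compactly supported deformations $T$ of $C$. Theorem \ref{nonlinear} proves it with $c=c(n)$ for all Hamiltonian deformations, and with $c=c(n,\Lambda)$ for all $\Lambda$-bi-Lipschitz deformations fixing the vertex. It also gives the optimal constant for each term on the right as the deformation tends to the identity. As a consequence, $C$ is strictly stable with $d_0=(n-4)^2/4$, even for variations that move the singular set (Theorem \ref{linear}).

It is then natural to ask whether \eqref{main} holds for \emph{all} competitors, with $c$ depending on $C$. Known necks rule this out for some disconnected links, so the question is about connected ones. We prove that the answer is yes for a class of homogeneous cones containing the Harvey--Lawson cones, which are therefore strictly minimizing when $n\geq5$ (Theorem \ref{homog}). In general the answer is no. For every $n\geq5$ there is a special Lagrangian cone over an embedded torus $T^{n-1}$ that violates \eqref{main} and is not strictly minimizing (Theorem \ref{counter}). The competitors are built from pseudoholomorphic cubics in $\CP^2$.

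\section{Preliminaries}

\subsection{Definitions}
A \emph{cycle} is a locally integral current without boundary (\cite{Fe}), and $\M$ denotes mass. A \emph{cone} is a nonzero $n$-cycle $C$ in $\CC^n$ that is invariant under dilations. We write $r:=|x|$. The mass measure of $C$ is the product of $r^{n-1}dr$ with the mass measure of its link $\Sigma$. Its tangent planes contain $x$ and are constant along rays. We call $C$ \emph{regular} if it has multiplicity one and $\Sigma$ is smooth, compact and embedded.

Integrals over a cycle $T$ are taken with respect to its mass measure, and $\|\cdot\|$ is the $L^2$ norm. The symbols $\top$, $\perp$ and $\nabla$ denote the tangential projection, the normal projection and the tangential gradient. A \emph{competitor} for $C$ is an $n$-cycle $T$ such that $T-C$ has compact support. For $R$ large we set
\begin{gather*}
\cE(T):=\M(T\llcorner B_R)-\M(C\llcorner B_R),\\
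\cN(T)^2:=\int_T\frac{|x^\perp|^2}{r^2},\qquad \cD(T)^2:=\int_T\frac{\dist(x,\spt C)^2}{r^2}.
\end{gather*}
Thus \eqref{main} reads $\cE\geq c(\cN^2+\cD^2)$. The letters $K$ and $c$ stand for positive constants. In Sections \ref{cal} and \ref{sl} they depend only on $n$ unless we say otherwise.

\subsection{Strict Stability and Strict Minimality}
For a vector field $X\in C^1_c(\CC^n;\CC^n)$, put
\[
Q(X):=\frac{d^2}{dt^2}\Big|_{t=0}\cE\big((\id+tX)_\#C\big).
\]
Let $d_0(C)$ be the largest number such that $Q(X)\geq d_0(C)\int_Cr^{-2}|X^\perp|^2$ for all $X$. A minimal cone is \emph{strictly stable} if $d_0(C)>0$. Every smooth normal field with compact support in the regular part of $C$ extends to such an $X$. If $C$ is regular and $n\geq3$, cutting off near the vertex shows that this is the definition used in \cite{D,DL}.

The cone is \emph{strictly minimizing} if $\cE$ has a positive lower bound on the competitors whose support misses $B_1$. After scaling, this is the definition in \cite{HS}.

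\section{Calibrations}\label{cal}

Let $J$ be the complex structure of $\CC^n$, and set
\[
\omega:=\langle J\cdot,\cdot\rangle,\qquad \lambda:=\iota_x\omega,\qquad \Omega:=dz_1\wedge\dots\wedge dz_n=\phi+i\psi.
\]
Then $d\lambda=2\omega$, and $\phi$ is a calibration (\cite{HL}). For an oriented $n$-plane $P$, let $e(P):=\sqrt{2-2\phi(P)}$.

\begin{definition}
An $n$-cycle is \emph{special Lagrangian} if $e=0$ on almost all of its tangent planes.
\end{definition}

From now on $C$ is a special Lagrangian cone and $T$ is a competitor. We regard $e$, $\phi$ and $\psi$ as functions on $T$. Since $\phi$ is exact,
\[
2\cE(T)=2\int_T(1-\phi)=\|e\|^2.
\]

\begin{lemma}\label{algebra}
Let $P$ be an oriented $n$-plane, $e=e(P)$, $v\in P$ and $Y\in\CC^n$. Then
\begin{enumerate}
\item $|(Jv)^\top|\leq e|v|$ and $|(JY^\perp)^\perp|\leq e|Y^\perp|$;
\item $|\Omega(P)-1|\leq e$ and $\big|\omega|_P\big|^2+\psi(P)^2=e^2+O(e^4)$;
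\item $\big|(v^\flat\wedge\iota_Y\Omega)(P)-\Omega(P)\langle v,Y\rangle+i\langle v,JY^\perp\rangle\big|\leq2e|v||Y^\perp|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an oriented orthonormal basis of $P$, and let $\pm ic_l$ be the nonzero eigenvalues of the matrix $\omega(e_j,e_k)$. The Hermitian Gram determinant of the basis is $|\Omega(P)|^2=\prod(1-c_l^2)$. Hence $c_l^2\leq1-\phi(P)^2\leq e^2$. This gives (2) and the first part of (1). The two diagonal blocks of the orthogonal map $J$ on $P\oplus P^\perp$ have the same singular values, which gives the second part.

For (3), take $v=e_1$. The first term is then $\Omega(Y,e_2,\dots,e_n)$, to which $Y^\top$ contributes $\Omega(P)\langle v,Y\rangle$. The contribution of $Y^\perp$ is
\[
-i\Omega(JY^\perp,e_2,\dots,e_n)=-i\Omega(P)\langle v,JY^\perp\rangle-i\Omega\big((JY^\perp)^\perp,e_2,\dots,e_n\big).
\]
Now use (1) and (2).
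\end{proof}

On $T$, define the tangent field $U:=(Jx^\perp)^\top$. Then
\begin{equation}\label{U}
U^\flat=(\lambda-\iota_{x^\top}\omega)|_T,\qquad |U|\leq|x^\perp|\leq|U|+e|x^\perp|.
\end{equation}
Let $g$ be a Lipschitz function that vanishes on $\spt T$ outside a compact set. Apply Stokes' theorem to $g\,\iota_x\Omega$ and use Lemma \ref{algebra}(3). The real and imaginary parts give
\begin{gather}
\Big|\int_T\big(ng+\langle\nabla g,x\rangle\big)\Big|\leq K\int_T\Big(e^2\big(|g|+r|\nabla g|\big)+e|\nabla g||x^\perp|\Big),\label{A}\\
\Big|\int_T\Big(\langle\nabla g,U\rangle-\big(ng+\langle\nabla g,x\rangle\big)\psi\Big)\Big|\leq2\int_Te|\nabla g||x^\perp|.\label{B}
\end{gather}
The next lemma shows that it is enough to estimate $\cN$.

\begin{lemma}\label{dist}
\begin{enumerate}
\item Every competitor satisfies
\[
\cD\leq\tfrac2n\cN+K\|e\|_{L^\infty}\big(\|e\|+\cN\big).
\]
\item If there is $c>0$ such that $\cE\geq c\,\cN^2$ for all competitors, then $C$ is strictly minimizing.
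\end{enumerate}
\end{lemma}

\begin{proof}
The function $d:=\dist(\cdot,\spt C)$ is $1$-Lipschitz and homogeneous of degree one. Since $x+tx^\top=(1+t)x-tx^\perp$, it follows that $\langle\nabla d,x\rangle\geq d-|x^\perp|$. Let $\rho^2=r^2+s^2$ with $s>0$, and let $g=d^2/\rho^2$. Then $\langle\nabla g,x\rangle\geq-2d|x^\perp|/\rho^2$ and $|\nabla g|\leq4d/\rho^2$. By \eqref{A},
\[
n\|d/\rho\|^2\leq\|d/\rho\|\Big(2\cN+K\|e\|_{L^\infty}\big(\|e\|+\cN\big)\Big).
\]
Letting $s\to0$ proves (1).

Suppose that $\spt T$ misses $B_1$. Use \eqref{A} with $g=\chi(r)r^{-n}$, where $\chi$ decreases from $1$ to $0$ in the region where $T=C$. That region contributes $-\M(\Sigma)$ to the integral on the left. Elsewhere the integrand is $nr^{-n-2}|x^\perp|^2$. Hence $\M(\Sigma)\leq K(\cN^2+\cE)$, which proves (2).
\end{proof}

\begin{lemma}\label{fast}
Let $L$ be a special Lagrangian cycle with $0\notin\spt L$. Suppose that, outside a compact set, $L$ is a sum of graphs $x+V(x)$ over regular special Lagrangian cones whose sum is $C$. If $|V|+r|DV|=O(r^\gamma)$ with $\gamma<1-n/2$, then $C$ is not strictly minimizing.
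\end{lemma}

\begin{proof}
Cut off each $V$ between the radii $R$ and $2R$. The resulting competitor misses a fixed ball. It has $e=O(R^{\gamma-1})$ in the transition region and $e=0$ elsewhere, so its excess is $O(R^{2\gamma+n-2})\to0$.
\end{proof}

\begin{example}[Necks]\label{neck}
Let $C$ be regular, and let $C'$ be $e^{i\pi/n}C$ with its calibrated orientation. The special Lagrangian
\[
\{\zeta\sigma:\sigma\in\Sigma,\ \im\zeta^n=1,\ 0<\arg\zeta<\pi/n\}
\]
of \cite{Ha,Jo1} is asymptotic to $C+C'$ with $\gamma=1-n$. So $C+C'$ is never strictly minimizing.
\end{example}

\section{Special Lagrangian Cones}\label{sl}

In the rest of the paper $n\geq5$. We first show that \eqref{main} can fail only to the extent that $\lambda|_T$ fails to be exact. Test functions built from a primitive of $\lambda$ and from $r^2$ go back to the monotonicity formula of Schoen and Wolfson \cite{SW}.

\begin{proposition}\label{key}
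For every competitor $T$ and every compactly supported Lipschitz function $f$,
\[
\cN(T)^2+\cD(T)^2\leq K\Big(\cE(T)+\int_Tr^{-2}\big|(\lambda-df)|_T\big|^2\Big).
\]
\end{proposition}

\begin{proof}
Let $\rho^2=r^2+s^2$ with $s>0$, and set
\[
a:=\max\{-1,\min\{f/\rho^2,1\}\},\qquad \xi:=U-\nabla f,\qquad p:=\big(|U|^2/\rho^2+a^2\big)^{1/2}.
\]
Where $|f|<\rho^2$ we have $\rho^2\nabla a=U-2ax^\top-\xi$, so
\[
na^2+\langle\nabla a,U+2ax\rangle=\frac{|U|^2}{\rho^2}+\Big(n-\frac{4|x^\top|^2}{\rho^2}\Big)a^2-\frac{\langle\xi,U+2ax\rangle}{\rho^2}.
\]
Almost everywhere else, $\nabla a=0$, $|a|=1$ and $p^2\leq2$. Since $n\geq5$, in both cases
\[
na^2+\langle\nabla a,U+2ax\rangle\geq p^2-3p|\xi|/\rho,\qquad \rho|\nabla a|\leq3p+|\xi|/\rho.
\]
By \eqref{A} with $g=a^2$ and \eqref{B} with $g=a$,
\[
\int_T\big(na^2+\langle\nabla a,U+2ax\rangle\big)\leq K\int_Te\big(|a|+\rho|\nabla a|\big).
\]
The Cauchy--Schwarz inequality now gives $\|p\|\leq K(\|e\|+\|\xi/\rho\|)$. By \eqref{U} and Lemma \ref{algebra}, $|\xi|\leq|(\lambda-df)|_T|+er$ and $|x^\perp|\leq|U|+er$. Letting $s\to0$ bounds $\cN$, and Lemma \ref{dist} bounds $\cD$.
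\end{proof}

For a deformation of $C$, an approximate primitive of $\lambda$ is obtained by integrating along rays from infinity.

\begin{lemma}\label{primitive}
Let $\Phi:\CC^n\to\CC^n$ be Lipschitz and equal to the identity outside a compact set, and let $\tilde\omega:=\Phi^*\omega|_C$. There is a bounded, locally Lipschitz function $F$ on $\CC^n\setminus\{0\}$, with $r|dF|$ bounded and $F=0$ for large $r$, such that $\beta:=(\Phi^*\lambda-dF)|_C$ satisfies
\[
\beta(\partial_r)=0,\qquad \|\beta/r\|\leq\frac4{n-4}\|\tilde\omega\|.
\]
\end{lemma}

\begin{proof}
The form $\eta:=\Phi^*\lambda-\lambda$ has compact support, and $\eta$ and $d\eta=2(\Phi^*\omega-\omega)$ are bounded. The homotopy formula for dilations reads
\[
(\eta-dF)_x=-\int_1^\infty t\,(d\eta)_{tx}(x,\cdot)\,dt,\qquad F(x):=-\int_1^\infty\omega\big(\Phi(tx),\partial_t\Phi(tx)\big)\,dt.
\]
This is classical for smooth $\Phi$. In general we mollify $\Phi$ and use the weak-$*$ convergence of its derivatives and their $2\times2$ minors. The formula then holds almost everywhere in $\CC^n$, which gives the bounds on $F$. It also holds tangentially almost everywhere on the cone over any $C^1$ submanifold of the sphere, and countably many such cones cover almost all of $C$.

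Both $\lambda$ and $\omega$ restrict to zero on $C$. Therefore $\beta(\partial_r)=0$ and $|\beta(x)|\leq2r\int_1^\infty t|\tilde\omega(tx)|\,dt$. By Minkowski's inequality,
\[
\|\beta/r\|\leq2\|\tilde\omega\|\int_1^\infty t^{1-n/2}\,dt=\frac4{n-4}\|\tilde\omega\|.\qedhere
\]
\end{proof}

Since $r^{-4}$ is locally integrable on $C$, cutting off $F$ in a shrinking ball about the origin approximates it in the norm $\|dF/r\|+\|F/r^2\|$. We may therefore use $F$ in the estimates above as though it vanished near the origin.

\begin{theorem}\label{nonlinear}
Let $C$ be any special Lagrangian cone in $\CC^n$, $n\geq5$. Let $\Phi$ be a homeomorphism of $\CC^n$ equal to the identity outside a compact set. In each of the following cases, let $T=\Phi_\#C$.
\begin{enumerate}
\item If $\Phi$ is a smooth symplectomorphism, then $\cE\geq c(n)(\cN^2+\cD^2)$.
\item If $\Phi(0)=0$ and $\Phi$ is $\Lambda$-bi-Lipschitz, then $\cE\geq c(n,\Lambda)(\cN^2+\cD^2)$.
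\item If $\Phi(0)=0$ and $\Lip(\Phi-\id)\leq\epsilon\leq\frac12$, then
\[
\cE\geq\big(1-K(n)\epsilon\big)\max\Big\{\frac{(n-4)^2}{2n^2}\cN^2,\ \frac{(n-4)^2}{8}\cD^2\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), $\Phi^*\lambda-\lambda=dF$ with $F$ smooth and compactly supported. Then $\lambda|_T=df|_T$ for $f=F\circ\Phi^{-1}$, and Proposition \ref{key} applies.

In case (2), take $f=F\circ\Phi^{-1}$ with $F$ from Lemma \ref{primitive}. The map $\Phi$ changes lengths, measures and the function $r$ by factors controlled by $n$ and $\Lambda$. Hence
\[
\|(\lambda-df)|_T/r\|\leq K(n,\Lambda)\|\tilde\omega\|\leq K(n,\Lambda)\|e\|,
\]
and Proposition \ref{key} applies again.

In case (3) we have $e\leq K\epsilon$. Pulled back by $\Phi$, the metric, the measure and the function $r$ on $T$ agree with those on $C$ up to factors $1+O(\epsilon)$. The field $x^\top$ becomes $x+O(\epsilon r)$. On $C$, set
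\[
\xi:=\beta-\iota_x\tilde\omega,\qquad\alpha:=dF+\xi.
\]
By Lemma \ref{primitive} and \eqref{U},
\[
\xi(\partial_r)=0,\qquad\|\xi/r\|\leq\frac n{n-4}\|\tilde\omega\|,\qquad\|(\Phi^*U^\flat-\alpha)/r\|\leq K\epsilon\|e\|.
\]
Write $F_r=\partial_rF=\alpha(\partial_r)$, and let
\[
a:=\|F_r/r\|,\qquad b:=\|(\alpha-F_r\,dr)/r\|,\qquad h:=\|F/r^2\|.
\]
Integration by parts along rays gives
\begin{equation}\label{hardy}
-2\int_Cr^{-3}FF_r=(n-4)h^2,\qquad\text{and so}\qquad h\leq\frac{2a}{n-4}.
\end{equation}
By case (2), each of $\cN$, $a$, $b$, $h$ and $\|dF/r\|$ is at most $K\|e\|$. Thus \eqref{B} with $g=(F/r^2)\circ\Phi^{-1}$ yields
\[
\int_C\langle d(F/r^2),\alpha\rangle\leq\|\psi\|\,\big\|F_r/r+(n-2)F/r^2\big\|+K\epsilon\|e\|^2.
\]
By \eqref{hardy}, the left side is
\[
\int_Cr^{-2}\langle\alpha-\xi,\alpha\rangle+(n-4)h^2\geq a^2+b^2-b\|\xi/r\|,
\]
while
\[
\big\|F_r/r+(n-2)F/r^2\big\|^2=a^2+2(n-2)h^2\leq\frac{n^2}{(n-4)^2}\,a^2.
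\]
Lemma \ref{algebra}(2) gives $\|\psi\|^2+\|\tilde\omega\|^2\leq(1+K\epsilon)\|e\|^2$. Consequently
\begin{align*}
a^2+b^2&\leq\frac n{n-4}\big(a\|\psi\|+b\|\tilde\omega\|\big)+K\epsilon\|e\|^2\\
&\leq\frac n{n-4}\sqrt{a^2+b^2}\,\|e\|+K\epsilon\|e\|^2.
\end{align*}
By \eqref{U}, $\cN\leq\sqrt{a^2+b^2}+K\epsilon\|e\|\leq(\frac n{n-4}+K\epsilon)\|e\|$. Lemma \ref{dist} then gives $\cD\leq(\frac2{n-4}+K\epsilon)\|e\|$. Since $\|e\|^2=2\cE$, this proves (3).
\end{proof}

\begin{theorem}\label{linear}
Every special Lagrangian cone $C$ in $\CC^n$, $n\geq5$, is strictly stable, and $d_0(C)\geq(n-4)^2/4$.
\end{theorem}

\begin{proof}
The form $Q(X)$ is the integral of a bounded quadratic expression in $DX$. After a cutoff, we may therefore assume that $X$ vanishes near the origin. Let $V=X^\perp$ and $T_t=(\id+tX)_\#C$. The vector $x+tr\partial_rX$ is tangent to $T_t$ at the point $x+tX$. So the normal part of the position vector there is that of $t(X-r\partial_rX)$. The normal spaces of $C$ are constant along rays, whence
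\[
\lim_{t\to0}\frac{\cN(T_t)^2}{t^2}=\int_C\big|r\partial_r(V/r)\big|^2\geq\frac{n^2}4\int_C\frac{|V|^2}{r^2}
\]
by Hardy's inequality on each ray. Since $Q(X)=\lim2t^{-2}\cE(T_t)$, the result follows from Theorem \ref{nonlinear}(3).
\end{proof}

The Harvey--Lawson cones have $d_0=(n-4)^2/4$ (\cite{D}, Proposition 1.3). On a regular cone, $\cD(T_t)^2/t^2\to\int_Cr^{-2}|V|^2$. Hence the constant in Theorem \ref{linear} and both leading constants in Theorem \ref{nonlinear}(3) are optimal.

\section{Homogeneous Cones}

We now allow arbitrary competitors, and constants may depend on the cone. The role of $f$ is played by moment maps. These are harmonic on special Lagrangians, a fact used in Imagi's uniqueness theorem for the smoothings of the Harvey--Lawson cone in $\CC^3$ (\cite{Im}).

\begin{theorem}\label{homog}
Let $C$ be a regular special Lagrangian cone in $\CC^n$, $n\geq5$, whose link $\Sigma$ is an orbit of a compact connected group $G\subset SU(n)$. If $e^{i\pi/n}\Sigma\neq\Sigma$, then there is $c>0$ such that $\cE\geq c(\cN^2+\cD^2)$ for every competitor. In particular, $C$ is strictly minimizing.
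\end{theorem}

\begin{proof}
Let $A_j$ be a basis of the Lie algebra of $G$. Put $H_j=iA_j$, $\mu_j=\frac12\langle H_jx,x\rangle$ and $\mu=(\mu_j)$. Since $x$ and $A_jx$ are tangent to the Lagrangian $C$, the map $\mu$ vanishes on $C$. Fix $j$ and let $a=\mu_j/r^2$. The form $a\,\iota_{H_jx}\phi+a^2\iota_x\phi$ is Lipschitz and vanishes along $C$. As $H_j$ is trace-free, Lemma \ref{algebra} shows that its differential takes the value
\[
r^{-2}|\nabla\mu_j|^2+\big(n-4r^{-2}|x^\top|^2\big)a^2+O\big(e(|a|+|\nabla\mu_j|/r)\big)
\]
on the tangent planes of $T$. Stokes' theorem gives
\begin{equation}\label{W}
\int_TW\leq K\cE(T),\qquad W(x,P):=r^{-4}|\mu|^2+r^{-2}\big|d\mu|_P\big|^2+e(P)^2.
\end{equation}

We next describe the zeros of $W$. The map $\mu$ vanishes on the $(n+1)$-manifold $M:=\CC^*\Sigma$. Along $M$ the differential $d\mu$ has rank $\dim\Sigma=n-1$, so $\ker d\mu=TM$. Thus $M$ is open and closed in $\mu^{-1}(0)\setminus\{0\}$. By Kirwan's theorem (see \cite{LMTW}), the moment map of a compact connected group acting on $\CP^{n-1}$ has connected fibers. Hence $M=\mu^{-1}(0)\setminus\{0\}$.

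Write the points of $M$ as $\zeta\sigma$ with $\zeta=re^{i\vartheta}$ and $\sigma\in\Sigma$. Then $\iota_x\Omega|_M=\zeta^n\vol_\Sigma$, so $\phi|_M$ has norm one. Each $T_xM$ therefore contains exactly one calibrated plane $P_0(x)$, and $e(P)=|P-P_0(x)|$ for $P\subset T_xM$. Let $p$ be the nearest point projection onto $M$, defined in a conical neighborhood of $M$. The function $e$ is Lipschitz on the Grassmannian, being the square root of a smooth nonnegative function. Since $\ker d\mu=TM$, for unit $x$ near $M$ we obtain
\begin{equation}\label{nondeg}
|x-p(x)|+|P-P_0(p(x))|\leq K\sqrt{W(x,P)}.
\end{equation}

It remains to control $\vartheta$. A unit scalar preserving $\Sigma$ multiplies $\vol_\Sigma$ by its $n$th power, which must be $\pm1$. These scalars thus form a cyclic group whose order $k$ divides $2n$, and $k\leq n$ by hypothesis. The angle $\vartheta$ is defined on $M$ modulo $2\pi/k$, and it vanishes exactly on $C$.

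Modify the function $-\cot n\vartheta$ on the intervals $|\vartheta-2\pi j/k|<3\pi/(4n)$, $j\in\mathbb Z$, to obtain a $2\pi/k$-periodic function $b$. We require that $b$ be smooth with $b'>0$ on $(-\pi/n,\pi/n)$, and that $b(\vartheta)=\vartheta$ near $0$. The form
\[
\Psi:=b(\vartheta)\,\iota_x\psi|_M=b(\vartheta)\sin(n\vartheta)\,r^n\vol_\Sigma
\]
is smooth on $M$. The plane $P_0$ is spanned by the directions of $\Sigma$ and the direction in which $d(\zeta^n)$ is real and positive. Therefore
\[
-d\Psi(P_0)=b'(\vartheta)\sin^2n\vartheta,
\]
with the value $n$ at the poles of $b$. This is positive on $M\setminus C$.

Pull $\Psi$ back by $p$ and multiply by a dilation invariant cutoff. This extends $\Psi$ to a Lipschitz form on $\CC^n$ that vanishes along $C$. We claim that for $|x|=1$,
\begin{equation}\label{point}
-d\Psi_x(P)+KW(x,P)\geq c\big(\dist(x,C)^2+|x^\perp|^2\big).
\end{equation}
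Near $\Sigma$, the form $d\Psi$ is $\vartheta$ times a smooth form. There \eqref{nondeg} gives
\[
-d\Psi_x(P)\geq\sin^2n\vartheta-K|\vartheta|\sqrt W,\qquad \dist(x,C)+|x^\perp|\leq K\big(|\vartheta|+\sqrt W\big),
\]
which implies \eqref{point}. Away from $\Sigma$ we have $-d\Psi_x(P)>0$ wherever $W=0$, and \eqref{point} follows by compactness.

Finally, extend \eqref{point} by homogeneity and integrate it over $T$. The term $d\Psi$ integrates to zero, so \eqref{W} gives the inequality. Strict minimality follows from Lemma \ref{dist}.
\end{proof}

The same proof applies to positive multiples of $C$. For $2C$ the hypothesis $e^{i\pi/n}\Sigma\neq\Sigma$ is necessary, by Example \ref{neck}.

\begin{example}[Harvey--Lawson Cones]
Up to a rotation, the cone
\[
\{|z_1|=\dots=|z_n|,\ z_1\cdots z_n>0\}
\]
is special Lagrangian (\cite{HL}). Its link is an orbit of the diagonal torus of $SU(n)$, and $e^{i\pi/n}$ reverses the sign of $z_1\cdots z_n$. So Theorem \ref{homog} applies for all $n\geq5$.
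\end{example}

\section{Cones over Tori}

In this section we construct a cycle to which Lemma \ref{fast} applies and which has only one end. A torus symmetry turns the problem into one about pseudoholomorphic curves in $\RR^4$, as in \cite{Jo2}; see also \cite{Be}. The cone will become the cone over a trefoil knot, and the cycle will be an analogue of the Milnor fiber $u^2-v^3=1$.

\subsection{The Quotient}
Let $m=n-1$. The diagonal torus $T^{m-1}\subset SU(m)$ acts on the set $\{|z_1|=\dots=|z_m|\}\subset\CC^n$. The quotient is $\CC^2$, with coordinates $(w,z)$ given by
\[
\zeta:=z_1\cdots z_m=|z_1|^me^{i\theta},\qquad w:=|z_1|e^{i\theta},\qquad z:=z_n.
\]
We use the norm $r^2=m|w|^2+|z|^2$ on $\CC^2$, and set $A:=\{w=0\}$. The form $\omega$ descends to $\hat\omega=\frac i2(dw\wedge d\bar w+dz\wedge d\bar z)$. On the preimage of a surface in $\CC^2\setminus A$,
\[
\Omega=i^{m-1}d\arg z_1\wedge\dots\wedge d\arg z_{m-1}\wedge d\zeta\wedge dz.
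\]
We multiply $\Omega$ by a constant phase, which amounts to a rotation of $\CC^n$. We can then say that the preimage is special Lagrangian exactly when $\hat\omega$ and $\re(d\zeta\wedge dz)$ vanish on the surface.

Introduce coordinates $u,v$ by $w=u+\bar v$ and $z=\bar u-v$. From now on the standard complex structure of $\CC^2$ is the one in which $u$ and $v$ are holomorphic. Write $e^{-i\theta}du=a_1+ia_2$ and $e^{i\theta}dv=b_1+ib_2$. Then
\begin{gather*}
\hat\omega=-2(a_1\wedge b_2+a_2\wedge b_1),\\
\re(d\zeta\wedge dz)=-2|w|^{m-1}(m\,a_1\wedge b_1-a_2\wedge b_2).
\end{gather*}
So the form $\Xi:=(\sqrt m\,a_1+ia_2)\wedge(\sqrt m\,b_1+ib_2)$ satisfies
\begin{equation}\label{Xi}
-2\Xi=|w|^{1-m}\re(d\zeta\wedge dz)+i\sqrt m\,\hat\omega.
\end{equation}
Call an almost complex structure \emph{split} if its $(1,0)$-forms are spanned by $du+\nu_1d\bar u$ and $dv+\nu_2d\bar v$, where $|\nu_1|,|\nu_2|<1$. By \eqref{Xi}, the surfaces we want are the holomorphic curves of the split structure $\cJ$ on $\CC^2\setminus A$ with
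\[
\nu_1=\bar\nu_2=\frac{\sqrt m-1}{\sqrt m+1}\,e^{2i\theta}.
\]
This structure is invariant under dilations and under translations in $z$.

Let $Y$ be a $2$-cycle in a ball about the origin which is $\cJ$-holomorphic off $A$. Its \emph{lift} is the preimage of $Y\llcorner(\CC^2\setminus A)$. Since $|\Omega|=1$ on Lagrangian planes, $\im(d\zeta\wedge dz)$ has a fixed sign on $\cJ$-complex lines. So a fixed orientation of the torus makes the lift calibrated. Its boundary is a locally flat $(n-1)$-chain supported in a $2$-plane, and hence vanishes (\cite{Fe}, 4.1.20). Thus the lift is a special Lagrangian cycle.

\subsection{The Cone}
The following cone belongs to a known family (\cite{Jo1,HK}).

\begin{lemma}\label{cone}
There is a $\cJ$-holomorphic cone $S\subset\CC^2\setminus A$, given by an embedding
\[
(u,v)=e^s\big(u_0(\tau),v_0(\tau)\big),\qquad (s,\tau)\in\RR\times\RR/2\pi\mathbb Z,\qquad r=e^s,
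\]
on which $\re(wz)>0$. The functions $\theta$, $\arg u_0$ and $\arg v_0$ have positive derivatives in $\tau$. The functions $\theta-3\tau$, $\log u_0-3i\tau$ and $\log v_0-2i\tau$ have period $2\pi/5$.
\end{lemma}

\begin{proof}
For $0<I<I_0:=(m^m/n^n)^{1/2}$, let $y_-<m/n<y_+$ be the roots of $y^m(1-y)=I^2$ in $(0,1)$. Let $y$ be the periodic solution of
\[
y''=2y^{m-1}(m-ny),\qquad y'^2=4\big(y^m(1-y)-I^2\big)
\]
that oscillates between them. Put $q=I+iy'/2$ and
\[
\theta'=mI/y,\qquad w=\sqrt{y/m}\,e^{i\theta},\qquad z=y^{-m/2}q\,e^{-i\theta}.
\]
Then $|z|^2=1-y$, $\re(wz)>0$, $\zeta'/\zeta=im\bar q/y$ and $z'/z=-i\bar q/(1-y)$. Therefore $|w|^2\theta'+|z|^2\im(z'/z)=0$, and $\zeta z(mz'/z-\zeta'/\zeta)$ is imaginary. These identities say that $\hat\omega$ and $\re(d\zeta\wedge dz)$ vanish on the cone over the curve $(w,z)$.

Over one period, $\theta$ increases by
\[
\Theta(I)=\int_{y_-}^{y_+}\frac{mI\,dy}{y\sqrt{y^m(1-y)-I^2}}.
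\]
As $I\to0$, the range $y\geq1/2$ contributes $O(I)$. On the remaining range, the substitution $y=y_-\sigma$ and dominated convergence give
\[
\Theta(I)\to\int_1^\infty\frac{m\,d\sigma}{\sigma\sqrt{\sigma^m-1}}=\pi.
\]
As $I\to I_0$, linearizing at $y=m/n$ gives $\Theta(I)\to2\pi\sqrt{m/(2n)}>6\pi/5$. We can therefore fix $I$ with $\Theta(I)=6\pi/5$. Rescale the parameter so that $y$ has period $2\pi/5$.

We have
\[
2u_0=e^{i\theta}\big(\sqrt{y/m}+y^{-m/2}\bar q\big),\qquad 2v_0=e^{-i\theta}\big(\sqrt{y/m}-y^{-m/2}q\big).
\]
The first bracket has positive real part. The second is negative at $y_-$ and positive at $y_+$, and its imaginary part has the sign of $-y'$. So it winds once counterclockwise in each period. Thus $\arg u_0$ and $\arg v_0$ increase by $6\pi/5$ and $4\pi/5$ per period.

Since $\cJ$ is split, $du$ and $dv$ are complex linear on the tangent planes of $S$. They are nonzero on $\partial_s$, so they are isomorphisms. Hence $\arg u_0$ and $\arg v_0$ have positive derivatives.

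Finally, $\arg(u_0v_0)$ increases by $2\pi$ per period. Two values of $\tau$ with the same image therefore differ by a whole number $j$ of periods. Comparing the values of $u_0$ shows that $5$ divides $j$, so $S$ is embedded.
\end{proof}

From now on $C$ is the lift of $S$. It is a regular special Lagrangian cone. Its link is a principal $T^{n-2}$-bundle over a circle, and hence a torus $T^{n-1}$.

\subsection{Cubic Curves}
We complete $S$ to a cuspidal cubic. Let $\chi(s)$ vanish on a long interval about $0$ and equal $1$ for large $|s|$, with $s\chi'\geq0$ and $|\chi'|$ small. Set
\begin{align*}
\log u&=(1-\chi)(s+\log u_0)+3\chi\,(s+i\tau),\\
\log v&=(1-\chi)(s+\log v_0)+2\chi\,(s+i\tau).
\end{align*}
The $s$-derivatives of these functions lie within $O(|\chi'|)$ of $[1,\infty)$. The $\tau$-derivatives are bounded, with imaginary parts bounded below by a positive constant. So $u$, $v$ and $uv$ are orientation preserving local diffeomorphisms. The map $\log(uv)$ is proper of degree one from $\RR\times\RR/\frac{2\pi}5\mathbb Z$ to $\CC/2\pi i\mathbb Z$, so it is a diffeomorphism. As in Lemma \ref{cone}, the surface is therefore embedded. Both of its ends lie on the curve $u^2=v^3$.

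Let $S_0\subset\CP^2$ be the closure of the surface obtained by modifying only the outer end of $S$, outside $B_4$. For small $\epsilon>0$, obtain $S_\epsilon$ from $S_0$ by inserting a dilate of the inner modification inside $B_\epsilon$. Then $S_\epsilon$ is a sphere of degree three, embedded except for a cusp at the origin.

Give $S_\epsilon$ a conformal structure that agrees with $\cJ$ on the conical part and with the standard structure on the algebraic ends. We use fixed choices, up to dilation, on the two transition annuli. Pushing this structure forward by $u$ and $v$ defines coefficients $(\nu_1,\nu_2)$ along $S_\epsilon$, which we extend by partitions of unity. In this way we obtain split structures $\cJ_\epsilon$, $\epsilon\geq0$, with the following properties.
\begin{itemize}
\item $S_\epsilon$ is $\cJ_\epsilon$-holomorphic.
\item The coefficients are supported in a fixed ball and bounded by a fixed number less than $1$.
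\item $\cJ_0$ is smooth off $A\cap\overline B_3$, and $\cJ_0=\cJ$ in $B_2\setminus A$.
\item For $\epsilon>0$, $\cJ_\epsilon$ is smooth on $\CP^2$, and it equals $\cJ_0$ outside the $\epsilon$-neighborhood of $A\cap\overline B_3$.
\end{itemize}

Let $\varpi$ be a K\"ahler form on $\CP^2$ which is a constant multiple of $\frac i2(du\wedge d\bar u+dv\wedge d\bar v)$ on the fixed ball. There is $c_0>0$ such that $\varpi(P)\geq c_0$ for every unit complex line $P$ of every $\cJ_\epsilon$. Call a $2$-cycle \emph{positive} if almost all of its tangent planes satisfy this inequality. We use the same word for cycles in $\CC^2$ with the flat form.

Positivity passes to weak limits, by lower semicontinuity of mass. The mass $f(\rho)$ of a positive cycle in a small ball of radius $\rho$ satisfies $f\leq K(f')^2$, by Stokes' theorem and the isoperimetric inequality. Hence
\begin{equation}\label{density}
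f(\rho)\geq c\rho^2\quad\text{for small balls centered on the support.}
\end{equation}
In particular, weak convergence of positive cycles implies local Hausdorff convergence of their supports.

We use two facts about smooth almost complex $4$-manifolds. First, a cycle whose tangent planes are positively oriented complex lines is a holomorphic curve with multiplicities (\cite{RT}). Second, distinct irreducible holomorphic curves meet in isolated points. Each such point has positive intersection number, and this number is at least $2$ at a singular point of either curve (\cite{MW}).

The next lemma is a one-parameter form of Gromov's existence theorem for cubics through nine points (\cite{Gr}).

\begin{lemma}\label{pencil}
Let $\cJ'$ be a smooth almost complex structure on $\CP^2$ tamed by $\varpi$, and let $p_1,\dots,p_8,q_0,q_1$ be distinct points. There is a family of $\cJ'$-holomorphic cycles of degree three through $p_1,\dots,p_8$ whose supports form a connected set in the Hausdorff metric. It contains a cycle through $q_0$ and a cycle through $q_1$.
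\end{lemma}

\begin{proof}
We use transversality for simple curves with point constraints, the adjunction formula and Gromov compactness (see \cite{We}, Chapter 2). For a generic path of tame structures, the simple curves of genus one and degree three through nine fixed points form a $1$-manifold. Its boundary lies over the ends of the path.

This manifold is compact. Indeed, by adjunction, a simple curve of degree at most three is either a sphere or an embedded torus of degree three. Along a generic path, a simple sphere of degree $d$ contains at most $3d-1$ of the points. A Gromov limit therefore cannot consist of spheres, and so it is an embedded torus.

For the standard structure and nine general points there is exactly one cubic. It is regular, since its normal bundle twisted down by the points is nontrivial of degree zero. Any two configurations of nine points are related by a Hamiltonian diffeomorphism, and the space of tame structures is connected. So the number of curves is odd for every generic tame structure.

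Let $\varphi_t$ be a Hamiltonian isotopy that fixes the $p_j$ and takes $q_0$ to $q_1$. Apply the above to the points $p_1,\dots,p_8,q_0$ and a generic perturbation of the path $\varphi_t^*\cJ'$. By parity, some arc of curves joins $t=0$ to $t=1$. Push it forward by $\varphi_t$ and let the perturbation tend to zero. A subsequence of these arcs converges to a connected family of compact sets. By Gromov compactness, each of these sets is the support of a $\cJ'$-holomorphic cycle of degree three.
\end{proof}

\subsection{Graphs over the Cone}
By Lemma \ref{cone}, $t:=\zeta^{1/3}$ identifies $S$ with $\CC^*$. The \emph{graph} of a complex function $Z$ on an annulus in $S$ is the surface $\{(w,z+Z)\}$. We write $V=(0,Z)$ for the displacement. If $Z$ has no zero on a circle $\{s=\text{const}\}$, let $\ell$ be the linking number of the graph over that circle with $S$. That is, $\ell$ is the intersection number with $\overline S$ of any compact $2$-chain bounded by this loop. We write $\wind$ for the winding number along the circle.

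\begin{lemma}\label{graph}
\begin{enumerate}
\item $\ell=1+\wind\Xi(V,\partial_s)=4+\wind Z$.
\item There is $\delta_0>0$ with the following property. If the graph of $Z$ is $\cJ$-holomorphic and $|Z|/r+|\nabla Z|\leq\delta_0$, then $Z=g\circ\kappa$. Here $g$ is holomorphic and $\kappa$ is a quasiconformal homeomorphism of the $t$-plane fixing $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $V$ outward from the circle as a nowhere tangent field along $S_0$. Extend $\Xi$ as a positive multiple of $(du+\nu_1d\bar u)\wedge(dv+\nu_2d\bar v)$. As the circle moves outward, neither $\wind\Xi(V,\partial_s)$ nor the linking number of a small push-off with $S_0$ changes. On the algebraic end we have $(u,v)=(\sigma^3,\sigma^2)$ with $\sigma=e^{s+i\tau}$. There the linking number is the winding number of
\[
d(u^2-v^3)(V)=\sigma\,(du\wedge dv)(V,\partial_s).
\]
This proves the first equality for small graphs, which are the only ones we consider; we take $\delta_0$ small enough for this.

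By \eqref{Xi}, $2\Xi(V,\partial_s)=m\re(wZ)+i\sqrt m\im(\bar zZ)$ on $S$. Since $\re(\bar z/w)>0$, this expression remains nonzero as $\bar z$ is deformed linearly to $w$. So its winding number is $\wind(wZ)=3+\wind Z$.

For (2), the equation $\re(d\zeta\wedge dz)=0$ says that locally $\bar z$ is the gradient of a real function $F(\zeta)$. The equation $\hat\omega=0$ then says that $\det D^2F$ is the Jacobian of $\zeta\mapsto w$, which is positive. Let $F$ and $F+f$ be the potentials of $S$ and of the graph. Subtracting their equations gives
\begin{equation}\label{MA}
\operatorname{tr}\big(\operatorname{cof}(2D^2F+D^2f)\,D^2f\big)=0.
\end{equation}
The matrix $D^2F$ is definite and homogeneous, and $|D^2f|\leq K\delta_0|D^2F|$. So \eqref{MA} is uniformly elliptic if $\delta_0$ is small, and $|D^2f|^2\leq-K\det D^2f$. This says that $Z=f_1-if_2$ is quasiregular. The conclusion is the Stoilow factorization (\cite{AIM}, Chapter 5).
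\end{proof}

We call a $\cJ$-holomorphic graph \emph{admissible} if $|Z|/r+|\nabla Z|\leq\delta_0$. If an admissible $Z$ is not identically zero, then its zeros are isolated. Moreover, $\ell$ is nondecreasing in the radius, by the argument principle.

\begin{proposition}\label{entire}
There is a positive cycle $Y$ in $\CC^2$, $\cJ$-holomorphic off $A$, which outside a compact set is an admissible graph with $Z\not\equiv0$. On every large circle free of zeros of $Z$, we have $\ell\leq1$.
\end{proposition}

\begin{proof}
Fix $p_1,\dots,p_8\in S_0\setminus B_4$ and $q_1\notin S_0$, and apply Lemma \ref{pencil} to $\cJ_\epsilon$ with $q_0=0$. A cycle of the family other than $S_\epsilon$ cannot contain $S_\epsilon$, because the degrees agree. It meets $S_\epsilon$ with total multiplicity $9$, and hence with multiplicity at most $1$ in $B_2$. In particular, the cycle through the cusp $q_0$ is $S_\epsilon$ itself. By connectedness, for each small $\eta>0$ the family contains a cycle $Y_{\epsilon,\eta}$ whose support is at Hausdorff distance exactly $\eta$ from $S_\epsilon$.

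These cycles are positive of degree three, so they have bounded mass. Let $Y_\eta$ be a subsequential limit as $\epsilon\to0$. It is $\cJ_0$-holomorphic off $A\cap\overline B_3$, and its support is at distance $\eta$ from $S_0$. As $\eta\to0$ we have $Y_\eta\to S_0$, by the constancy theorem and equality of degrees.

The lifts are calibrated, so their masses converge, and Allard's theorem \cite{Al} applies to them. It shows that for small $\eta$ the cycle $Y_\eta$ is an admissible graph in $B_{3/2}\setminus B_{1/4}$, and that $Y_{\epsilon,\eta}\to Y_\eta$ smoothly there. The graphing function $Z_\eta$ is not identically zero. Otherwise $Y_\eta$ would contain $S_0$ by unique continuation, and would then equal $S_0$.

Choose a sphere of radius between $1$ and $3/2$ on which $Y_\eta$ misses $S$. For small $\epsilon$, the cycle $Y_{\epsilon,\eta}$ meets this sphere in a loop. The linking number of the loop with $S$ counts the intersections with $S_\epsilon$ inside the sphere, so it is at most $1$. The same holds for $Y_\eta$. By Lemma \ref{graph},
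\begin{equation}\label{winding}
\ell\leq1,\qquad\wind Z_\eta\leq-3
\end{equation}
on all smaller circles free of zeros, for as long as $Y_\eta$ remains an admissible graph.

For a small $\delta>0$, let
\[
\rho_\eta:=\sup\{|x|:x\in\spt Y_\eta\cap B_1,\ \dist(x,S)\geq\delta|x|\},
\]
with $\sup\emptyset=0$. Then $\rho_\eta\to0$ as $\eta\to0$. In the region $\rho_\eta<r<1$, the cycle $Y_\eta$ lies in a thin conical neighborhood of $S$ and projects onto $S$ with degree one. The mass ratios of its lift are uniformly bounded, by the monotonicity formula.

We claim that if $\delta$ is small enough, independently of $\eta$, then $Y_\eta$ is an admissible graph for $2\rho_\eta<r<1$. If not, take a sequence $\delta\to0$ and rescale the offending annuli to unit size. The lifts converge to $C$ with multiplicity one, which contradicts Allard's theorem. Fix such a $\delta$.

If $\rho_\eta=0$, then $Z_\eta=g\circ\kappa$ with $g$ bounded and holomorphic near the puncture $0$. This gives $\wind Z_\eta\geq0$, contrary to \eqref{winding}. So $\rho_\eta>0$.

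Positivity and Stokes' theorem give $\M(Y_\eta\llcorner B_\rho)\leq K\rho^2$ for $3\rho_\eta\leq\rho\leq1$. Hence a subsequence of the dilates $\rho_\eta^{-1}Y_\eta$ converges to a positive cycle $Y$, which is $\cJ$-holomorphic off $A$. Outside $B_3$ the convergence is smooth, so there $Y$ is an admissible graph, and \eqref{winding} persists. By \eqref{density}, $\spt Y$ contains a unit vector at distance at least $\delta$ from $S$. If $Z$ vanished identically, unique continuation would make $Y-S$ a nonzero positive cycle with compact support. This is impossible because $\varpi$ is exact.
\end{proof}

\subsection{Failure of Strict Minimality}
We now show that the bound $\ell\leq1$ forces $Y$ to approach $S$ rapidly and to avoid the origin.

\begin{theorem}\label{counter}
For each $n\geq5$ there is a regular special Lagrangian cone $C\subset\CC^n$, with link diffeomorphic to $T^{n-1}$, which is strictly stable but not strictly minimizing. It has competitors with $\cE\to0$ for which $\cN$ and $\cD$ stay bounded away from zero.
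\end{theorem}

\begin{proof}
Let $C$ and $L$ be the lifts of $S$ and of the cycle $Y$ in Proposition \ref{entire}. Write $Z=g\circ\kappa$. For large $|t|$, the function $|\kappa|$ lies between two positive powers of $|t|$ (\cite{AIM}, Chapter 3). Since $|Z|\leq\delta_0r$, the function $g$ is meromorphic at infinity. It vanishes there because $\wind Z\leq-3$. So $Z$ has no zeros for large $r$, and
\[
\gamma:=\inf\{\gamma':Z=O(r^{\gamma'})\}
\]
is finite and negative. Interior estimates for \eqref{MA} give $\nabla^jZ=O(r^{\gamma'-j})$ for every $\gamma'>\gamma$.

\emph{The leading term.} The end of $L$ is the graph over $C$ of $V=(0,\dots,0,Z)$. The form $\alpha:=\iota_V\omega|_C=\im(\bar Z\,dz)$ is pulled back from $S$, and $|\alpha|$ is comparable to $|Z|$. Since $\iota_V\psi|_C=\pm*\alpha$, the special Lagrangian equations for $L$ are
\[
d\alpha=-\tfrac i2\,dZ\wedge d\bar Z,\qquad d*\alpha=0.
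\]
So the Hodge Laplacian of $\alpha$ is $O(r^{2\gamma'-3})$, with corresponding bounds on its derivatives.

The Hodge Laplacian on $1$-forms is the Jacobi operator of $C$, up to sign (\cite{Mc}). It has the form $-\partial_r^2-\frac{n-1}r\partial_r-r^{-2}L_\Sigma$, with $L_\Sigma$ self-adjoint and elliptic (\cite{DL}, Section 2). By strict stability, each eigensection of $L_\Sigma$ has two distinct real indicial roots. Since $2\gamma'-1<\gamma$ for $\gamma'$ near $\gamma$, separation of variables (see \cite{LM}) gives
\[
\alpha=\alpha_0+O(r^{\gamma-\epsilon})
\]
for some $\epsilon>0$, with corresponding bounds on derivatives. Here $\alpha_0\neq0$ is homogeneous, and its norm has degree $\gamma$.

The form $\alpha_0$ is closed, co-closed, and pulled back from $S$. If $\gamma=-1$, it is therefore a harmonic $1$-form on $\Sigma$. Otherwise
\[
\alpha_0=d(r^{\gamma+1}h),\qquad-\Delta_\Sigma h=(\gamma+1)(\gamma+n-1)h,\qquad h=h(\tau).
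\]

\emph{Two rates are excluded by Stokes' theorem.} A circle in $S$ and the graph over it bound chains on which $\hat\omega$ vanishes. Comparing the integrals of $\im(\bar w\,dw+\bar z\,dz)$ over these two loops gives
\[
2\oint\alpha+\oint\im(\bar Z\,dZ)=0.
\]
If $\gamma=-1$, letting $r\to\infty$ gives $\oint\alpha_0=0$. Then $\alpha_0$ is exact and harmonic on $\Sigma$, so it vanishes. Thus $\gamma\neq-1$.

Similarly, $r\Sigma$ and the graph over it bound chains on which $\psi$ vanishes. The form $z_n\,dz_1\wedge\dots\wedge dz_m$ is a constant multiple of a primitive of $\Omega$. Comparing its integrals gives $\int_{r\Sigma}*\alpha=0$. This excludes $\gamma=1-n$, for which $\alpha_0$ would be a nonzero multiple of $d(r^{2-n})$.

\emph{Slow rates are excluded by linking.} It follows that $h$ has a positive eigenvalue, and so it changes sign. It solves a second order linear equation in $\tau$, so it has $2p\geq2$ zeros, all simple. The form $\iota_V\Xi|_S$ is complex linear. By \eqref{Xi}, its imaginary part is a constant multiple of $\alpha$. Hence $\Xi(V,\partial_s)$ is a constant multiple of $\alpha(\partial_s)-i\alpha(\cJ\partial_s)$. Deforming $\cJ\partial_s$ to $\partial_\tau$ and using Lemma \ref{graph}, we find on large circles
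\[
\ell=1+\wind\big((\gamma+1)h-ih'\big)=1+p\operatorname{sign}(\gamma+1).
\]
Since $\ell\leq1$, we must have $\gamma<-1$, and then $\ell\leq0$. Positivity of the eigenvalue now gives $\gamma<1-n$.

\emph{The cycle avoids the origin.} The form $\varpi$ vanishes on $A=\{u=-\bar v\}$, so the positive cycle $Y$ has no mass on $A$. By \eqref{density}, $\spt Y\cap A$ has measure zero in $A$.

Suppose that $0\in\spt Y$. Then $\spt Y\setminus A$ has points arbitrarily near $0$, and each lies on a translate $S+(0,z_0)$ with $z_0$ small. These translates are $\cJ$-holomorphic. None is contained in $Y$, because $Z$ is not constant. So the intersection is isolated and positive, and it persists under small changes of $z_0$. We may thus assume that the vertex $(0,z_0)$ is not in $\spt Y$.

All intersections of $Y$ with the translate are now positive, and there is at least one near the origin. But for small $z_0$, their total inside a fixed large loop of $Y$ is $\ell\leq0$. This contradiction shows that $0\notin\spt L$.

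By Lemma \ref{fast}, $C$ is not strictly minimizing. The competitors in that lemma have $\cE\to0$ and agree with $L$ on larger and larger balls. Since $Z\not\equiv0$, their $\cD$ is bounded below, and so is their $\cN$ by Lemma \ref{dist}.
\end{proof}

\end{document}
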